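# The exact modulus of continuity of Green functions of Markov sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Białas-Cież and Pierzchała recently proved that Markov's inequality with exponent $m$ on a compact set $K\subset\mathbb C^N$ gives its Green function the modulus of continuity $\delta^{1/m}(\log\frac1\delta)^{1-1/m}$. They removed the logarithm for $N=1$ and left the case $N\ge2$ open. We show that this modulus is attained, at all small scales, in $\mathbb C^2$ for every $m>1$ and in $\mathbb R^3$ for every $m\ge2$. In particular, in several variables A. Markov's inequality does not imply V. Markov's inequality with the same exponent. This implication fails even in $\mathbb R^2$ with the classical exponent $2$. We also show that derivatives up to order $\log n$ in degree $n$ are exactly what is needed to recover the Hölder exponent $1/m$. Finally, we find the sharp growth condition on Markov factors that forces $L$-regularity.

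## 1. Introduction

Let $K\subset\mathbb C^N$ be nonempty and compact, and let $\mathcal P_n$ be the space of polynomials of degree at most $n$. The *Markov factor* $M_n(K)\in[0,\infty]$ is the least constant such that $\|\nabla P\|_K\le M_n(K)\|P\|_K$ for $P\in\mathcal P_n$. The pluricomplex Green function is
$$V_K(z)=\sup\{\tfrac1n\log|P(z)|:\ n\ge1,\ P\in\mathcal P_n,\ \|P\|_K\le1\}.$$
Let $K(\delta)$ be the closed $\delta$-neighbourhood of $K$ in $\mathbb C^N$, and put $\omega_K(\delta)=\sup_{K(\delta)}V_K$. For $m\ge1$ consider three properties.

* $(A_m)$, *A. Markov's inequality:* $M_n(K)=O(n^m)$.
* $(V_m)$, *V. Markov's inequality:* there is $A$ such that for all $n$, $P\in\mathcal P_n$ and $\alpha$,
$$\|D^\alpha P\|_K\le A^{|\alpha|}\,n^{m|\alpha|}\,(|\alpha|!)^{1-m}\,\|P\|_K.\tag{1}$$
* $(H_m)$, *Hölder continuity of $V_K$ with exponent $1/m$:* $\omega_K(\delta)=O(\delta^{1/m})$ as $\delta\to0$.

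For $K\subset\mathbb R^N$ each of them forces $m\ge2$.

### Known results

Cauchy's estimate gives $(H_m)\Rightarrow(A_m)$. In 1990 Pleśniak [8] asked whether Markov's inequality forces $V_K$ to be continuous, or even Hölder continuous. Białas-Cież [3] proved that planar Markov sets are not polar. Baran and Białas-Cież [1] proved that $(V_m)\Leftrightarrow(H_m)$, and asked whether the two Markov inequalities are equivalent.

In November 2026 Białas-Cież and Pierzchała [4] solved Pleśniak's problems by proving
$$(A_m)\ \Longrightarrow\ \omega_K(\delta)=O\big(\delta^{1/m}(\log\tfrac1\delta)^{1-1/m}\big).\tag{2}$$
So $(A_m)$ implies $(H_{m'})$ for every $m'>m$. They obtained $(H_m)$ itself for planar sets and their products. The implication $(A_1)\Rightarrow(H_1)$ was known earlier in all dimensions (see [4]). Whether $(A_m)$ implies $(H_m)$ for $N>1$ and $m>1$ is explicitly left open in [4].

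### New results

We answer this question negatively, and show that (2) cannot be improved at all.

**Theorem 1.**

(a) *For every $N\ge2$ and $m>1$ there is a compact set $K\subset\mathbb C^N$ satisfying $(A_m)$ such that*
$$\omega_K(\delta)\asymp\delta^{1/m}(\log\tfrac1\delta)^{1-1/m}\qquad\text{for all small }\delta.$$

(b) *If $N\ge3$ and $m\ge2$, such a set exists in $\mathbb R^N$.*

(c) *For every $m\ge2$ there is a compact set $K\subset\mathbb R^2$ satisfying $(A_m)$ such that*
$$\omega_K(\delta)\ge c\,\delta^{1/m}\big(\log\tfrac1\delta\,/\log\log\tfrac1\delta\big)^{1-1/m}\qquad\text{for all small }\delta.$$

By (2), $m$ is the best Markov exponent of each of these sets. Together with [1] and [4], Theorem 1 decides the equivalence of the two Markov inequalities in every case.

**Corollary.** *The implication $(A_m)\Rightarrow(V_m)$, equivalently $(A_m)\Rightarrow(H_m)$, holds for all compact subsets of $\mathbb C^N$ if and only if $N=1$ or $m=1$. For $m\ge2$, it holds for all compact subsets of $\mathbb R^N$ if and only if $N=1$.*

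So first derivatives do not detect $(H_m)$. The next theorem says how many derivatives do.

**Theorem 2.** *Let $m>1$.*

(a) *If, for some $c>0$, inequality (1) holds whenever $|\alpha|\le c\log n$, then $K$ satisfies $(H_m)$, and hence $(V_m)$.*

(b) *If $N\ge2$ and $\kappa(n)=o(\log n)$, there is a compact $K\subset\mathbb C^N$ for which (1) holds whenever $|\alpha|\le\kappa(n)$, but $(H_m)$ fails.*

The last theorem gives the sharp answer to Pleśniak's continuity question.

**Theorem 3.**

(a) *If $\sum_n n^{-2}\log^+M_n(K)<\infty$, then $K$ is $L$-regular, that is, $V_K$ is finite and continuous.*

(b) *Let $\mu_n>0$, with $\mu_n/n^8$ nondecreasing and $\sum_n n^{-2}\log\mu_n=\infty$. Then for every $N$ there is a pluripolar compact $K\subset\mathbb C^N$ with $M_n(K)=O(\mu_n)$.*

Theorems 2(a) and 3(a) use the method of [4]. Theorem 3(b) uses Cantor sets in the spirit of Goncharov [5]. We do not know whether the factor $\log\log$ in Theorem 1(c) is necessary.

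The idea behind Theorem 1 is that $L$ well-spread points control all polynomials of degree at most $cL$, while their $e^{-L}$-neighbourhoods constrain plurisubharmonic functions only mildly. By placing long fibres over such neighbourhoods, we hide a short fibre from polynomials of low degree but not from the Green function. Section 3 builds these models. Section 4 attaches small copies of them to a fixed set, in such a way that polynomials of high degree behave on each copy like polynomials of low degree.

## 2. Standard facts

Let $\mathcal L$ be the class of plurisubharmonic functions $u$ on $\mathbb C^N$ with $u\le\log^+|z|+O(1)$. We write $B(a,r)$ for a closed complex ball, $T_k$ for the Chebyshev polynomial, and $g=V_{[-1,1]}$. For (F1) and (F2) see [6].

**(F1)** $V_K=\sup\{u\in\mathcal L:u\le0\text{ on }K\}$, and $|P|\le\|P\|_Ke^{nV_K}$ for $P\in\mathcal P_n$.

**(F2)** In one variable, $V_{Q^{-1}(E)}=(V_E\circ Q)/\deg Q$ for nonconstant polynomials $Q$. Also $g(w)\le C\operatorname{dist}(w,[-1,1])^{1/2}$, and $g(w)\le C|w-t|$ for $t\in[-\frac12,\frac12]$.

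**(F3)** (Bernstein, Markov.) Let $p$ be a polynomial in one variable of degree at most $d$. If $|p|\le1$ on a disc of radius $\rho$, then $|p'|\le d/\rho$ there. If $|p|\le1$ on an interval of length $2\rho$, then $|p'|\le d^2/\rho$ on it, and $|p'|\le2d/\rho$ on its middle half.

**(F4)** Let $\deg p\le d$. If $k\ge8d$ and $|p|\le1$ at the $k$-th roots of unity, then $|p|\le2$ on the unit disc. If $k\ge4d$ and $|p|\le1$ at the zeros of $T_k$, then $|p|\le2$ on $[-1,1]$. Indeed, Bernstein's inequality for $p(e^{it})$ or $p(\cos t)$ gives $\|p\|\le1+\frac\pi8\|p\|$.

**(F5)** For $0<\theta\le1$, the set $\{x\in[-1,1]:|T_k(x)|\le\theta\}$ is a union of intervals of length at least $2\theta/k^2$. Indeed, $T_k$ maps each of its $k$ intervals of monotonicity onto $[-1,1]$, and $|T_k'|\le k^2$.

**(F6)** $\|P\|_{K(\delta)}\le e^{\delta M_n(K)}\|P\|_K$ for $P\in\mathcal P_n$. This follows from Taylor's formula along complex lines.

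In Sections 3–5 the positive constants $c,C$ may depend on $m$, but never on degrees or on the parameters $L,k,h,j$.

## 3. The models

We treat three cases:

| Case | Ambient space $X$ | Exponent | $\Phi(L)$ |
|---|---|---|---|
| (a) | $\mathbb C^2$ | $m>1$ | $L$ |
| (b) | $\mathbb R^3$ | $m\ge2$ | $L$ |
| (c) | $\mathbb R^2$ | $m\ge2$ | $L\log L$ |

**Proposition 4.** *In each case, for every sufficiently large power of two $L$, there are a compact set $S\subset X$, a point $p\in X$ and a function $u\in\mathcal L$ such that:*

1. *$M_d(S)\le Cd^m$ for all $d\ge0$;*
2. *$S\cup\{p\}\subset B(0,e^{C\Phi(L)})$;*
3. *$u\le0$ on $S$, and $u(z)\le\log^+|z|+C\log L$ everywhere;*
4. *$u(p)\ge c$ and $\operatorname{dist}(p,S)\le CL^{1-m}$.*

*In case (a), $S$ is a finite union of closed bidiscs with radii at least $L^{1-m}$.*

Write points as $(x,y)$, where $y$ is the last coordinate. It suffices to find $S_0,p_0,u_0$ and $1\le\Lambda\le e^{C\Phi(L)}$ with the following properties:

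* $S_0\cup\{p_0\}\subset B(0,CL)$, property 3 holds for $S_0$ and $u_0$, and $u_0(p_0)\ge c$.
* $p_0$ is obtained from a point of $S_0$ by changing $y$ by at most $CL^{1-m}$.
* If $P\in\mathcal P_d$, $d\ge1$ and $\|P\|_{S_0}\le1$, then
$$|\nabla_xP|\le C\Lambda d^m,\qquad|\partial_yP|\le Cd^m\qquad\text{on }S_0.\tag{3}$$

Indeed, the stretching $(x,y)\mapsto(\Lambda x,y)$ then produces $S,p,u$. In each case below, $P$ denotes a polynomial as in (3).

We shall use that $\log t\le\sqrt t$ and that, summing over $k=1,2,4,\dots,L$,
$$\sum_k\sqrt{k/L}\le4,\qquad\sum_k1/\sqrt{kL}\le4/\sqrt L.\tag{4}$$

### 3.1. Case (a)

Put $\eta=e^{-L}$ and $r_k=k^{1-m}$. Let $S_0$ be the union of the bidiscs
$$\{|x-\xi|\le\eta,\ |y|\le r_k\},\qquad k=1,2,4,\dots,L,\quad\xi^k=1,$$
which we say have *level* $k$, and of the central bidisc $\{|x|\le\eta,\ |y|\le r_L\}$, to which we assign level $L$.

*Derivatives.* By (F3), $|\partial_xP|\le e^Ld$, so we take $\Lambda=e^L$. On a bidisc of level $k<16d$ we have $|\partial_yP|\le d/r_k\le Cd^m$.

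For a bidisc of level $k\ge16d$, choose a power of two $l$ with $8d\le l<16d$. If $|y|\le r_l$, then $|P(\cdot,y)|\le1$ at the $l$-th roots of unity. By (F4) and (F1),
$$|P|\le2(1+\eta)^d\le2e\quad\text{on }\{|x|\le1+\eta,\ |y|\le r_l\},$$
since $d\le L$. This set contains the given bidisc, and on it $|\partial_yP|\le2ed/r_l\le Cd^m$. This proves (3).

*The function.* Put
$$U(x,y)=\log\frac{|y|}{r_L}+\sum_{k=1,2,4,\dots,L}\frac{2m}{\sqrt{kL}}\log|x^k-1|-1.$$
On $S_0$ we have $|x^k-1|\le3$ for all these $k$. By (4), any part of the sum is therefore at most $1$ on $S_0$ when $L$ is large. Hence $U\le0$ on the central bidisc.

On any other bidisc, of level $k$, we have $|x^k-1|\le2L\eta\le e^{-L/2}$. The $k$-th term is then at most $-m\sqrt{L/k}$, while $\log(|y|/r_L)\le(m-1)\log(L/k)$. So $U\le0$ there too.

By (4), $U\le(1+8m)\log^+|z|+C\log L$. At $p_0=(0,e^2r_L)$ we have $U=1$, and $(0,0)\in S_0$. Take $u_0=U/(9m)$. ∎

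### 3.2. A lemma on real combs

Real fibres have endpoints, where derivatives are of order $d^2$ rather than $d$. To overcome this we use combs with tapered teeth. For integers $1\le k\le L$ and real $h\ge2$, put
$$F(x,y)=T_k(x)(1+y^2)^L,\qquad\Gamma(k,h)=\{(x,y)\in[-1,1]\times[-h,h]:|F(x,y)|\le1\}.$$

**Lemma 5.** *Let $L$ be larger than an absolute constant, and let $d\ge k/4$. If $Q\in\mathcal P_d$ and $|Q|\le1$ on $\Gamma(k,h)$, then*
$$|\partial_yQ(x,y)|\le CLd^2/k^2\qquad\text{for }(x,y)\in\Gamma(k,h),\ |y|\le h/2.$$

*Proof.* Let $G$ be the sum of the three Green functions of $\widehat{\mathbb C}\setminus[-h,h]$ with poles at $\infty$, $i$ and $-i$, extended by $0$ to $[-h,h]$. We claim that
$$\frac1d\log|Q(z,w)|\le\frac Lk\,G(w)+\frac1k\,g(F(z,w))\qquad(z,w\in\mathbb C,\ w\ne\pm i).\tag{5}$$

Fix $\tau\in[-1,1]$ and put $\varphi(w)=\max\{\log^+|Q(z,w)|:F(z,w)=\tau\}$. The $k$ roots $z$ depend continuously on $w\ne\pm i$, and locally holomorphically outside a finite set. So $\varphi$ is continuous and subharmonic on $\mathbb C\setminus\{\pm i\}$.

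If $w\in[-h,h]$, all the roots lie in $[-1,1]$ and $(z,w)\in\Gamma(k,h)$. Hence $\varphi(w)=0$. Since $|T_k(z)|\ge(|z|-1)^k$ for $|z|\ge1$, the roots always satisfy $|z|\le1+|1+w^2|^{-L/k}$. Thus $\varphi-(dL/k)G$ is bounded above near the three poles. The maximum principle gives $\varphi\le(dL/k)G$.

For fixed $w$, this bounds $Q(\cdot,w)$ on the whole preimage of $[-1,1]$ under $F(\cdot,w)$. Now (F1) and (F2) give (5).

Next we estimate $G$. Write $w/h=(\xi+\xi^{-1})/2$ with $|\xi|\le1$, so that $1-|\xi|\le-\log|\xi|=g(w/h)$. The poles $\pm i$ correspond to points $b$ with $|b|=\sqrt{1+h^{-2}}-h^{-1}$, so $1-|b|\ge1/(2h)$. The Green function of the unit disc with pole $b$ is
$$\frac12\log\Big(1+\frac{(1-|\xi|^2)(1-|b|^2)}{|\xi-b|^2}\Big).$$
If $g(w/h)\le1/(4h)$, then $|\xi-b|\ge(1-|b|)/2$, and this expression is at most $16h\,g(w/h)$. By (F2) we obtain
$$G(w)\le C|w-y|\qquad\text{if }y\in[-h/2,h/2],\ |w-y|\le c.$$

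Now let $(x,y)$ be as in the statement. Put $\sigma=k^2/(Ld^2)\le16/L$ and let $|w-y|\le\sigma$. Then
$$(L/k)\,G(w)\le Ck/d^2\le C/d.$$
Also $|(1+w^2)/(1+y^2)-1|\le2\sigma$, so
$$|F(x,w)-F(x,y)|\le(1+2\sigma)^L-1\le CL\sigma=Ck^2/d^2.$$
By (F2), $g(F(x,w))\le Ck/d$. So (5) gives $|Q(x,w)|\le C$, and Cauchy's estimate gives $|\partial_yQ(x,y)|\le C/\sigma$. ∎

### 3.3. Case (c)

Put $h=L^{m-1}$ and $S_0=\{(x,y):(x,hy)\in\Gamma(L,h)\}\subset[-1,1]^2$. By (F5) and (F3), $|\partial_xP|\le\Lambda d^2$ with $\Lambda=L^2(1+h^2)^L$.

To estimate $\partial_yP$ at $(x,y)\in S_0$, we distinguish three cases.

* If $d\le L/4$, note that $S_0$ contains $\{\xi\}\times[-1,1]$ for every zero $\xi$ of $T_L$. By (F4), $|P|\le2$ on the square, so $|\partial_yP|\le2d^2$.
* If $|y|\ge1/2$, then $\{x\}\times[-|y|,|y|]\subset S_0$, so $|\partial_yP|\le2d^2$.
* Otherwise Lemma 5 gives $|\partial_yP|\le Chd^2/L=Cd^2L^{m-2}\le Cd^m$.

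This proves (3). Take
$$u_0=\frac1{3L}\log\big|T_L(x)(1+h^2y^2)^L\big|,\qquad p_0=(1,1/h).$$
Property 3 holds, because $|T_k(x)|\le(3\max(1,|x|))^k$ for all $k$ and all complex $x$. Moreover $u_0(p_0)=\frac13\log2$ and $(1,0)\in S_0$. ∎

### 3.4. Case (b)

We use families of thin walls in alternating directions. Each family tapers into the next one.

Write $L=2^\nu$. For $0\le i\le\nu$ put
$$k_i=2^{-i}L,\qquad\rho_i=Lk_i^{-m}.$$
Then $\rho_0=L^{1-m}$, $\rho_\nu=L$ and $\rho_{i+1}\ge4\rho_i$. The coordinates are $(x_1,x_2,y)$. Let $\xi_i$ stand for $x_1$ if $i$ is even, and for $x_2$ if $i$ is odd. Put
$$Z_0=[-1,1],\qquad Z_i=\{t\in[-1,1]:|T_{k_i}(t)|\le2^{-L}\}\quad(i\ge1),$$
$$\Sigma_i=\{\xi_i\in Z_i,\ |\xi_{i+1}|\le1,\ |y|\le\rho_i\}.$$
For $i<\nu$ and real $b$ with $|b|\le\rho_i$, put
$$W_{i,b}=\Big\{\xi_i\in Z_i,\ \Big(\xi_{i+1},\frac{y-b}{\rho_i}\Big)\in\Gamma(k_{i+1},2)\Big\}.$$
Let $S_0$ be the union of $\Sigma_\nu$ and all the $W_{i,b}$. It is compact.

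Call a point of $W_{i,b}$ *low* if $|y-b|\le\rho_i$. For $i<\nu$, every point of $\Sigma_i$ is a low point of $W_{i,b}$ with $b=y$. In particular every $\Sigma_i$ lies in $S_0$. A point of $W_{i,b}$ that is not low has $\xi_{i+1}\in Z_{i+1}$ and $|y|\le3\rho_i\le\rho_{i+1}$, so it belongs to $\Sigma_{i+1}$. Therefore every point of $S_0$ lies in $\Sigma_\nu$ or is a low point of some $W_{i,b}$.

*Derivatives.* By (F5) and (F3), both $x$-derivatives of $P$ are at most $\Lambda d^2$, where $\Lambda=L^25^L$. On $\Sigma_\nu$ we have $|\partial_yP|\le d^2/L$.

Consider a low point of $W_{i,b}$. If $d\ge k_{i+1}/4$, apply Lemma 5 with $\xi_i$ fixed. It gives
$$|\partial_yP|\le\frac{CLd^2}{k_{i+1}^2\rho_i}\le Cd^2k_i^{m-2}\le Cd^m.$$
If $d<k_{i+1}/4$, choose $l\ge i+1$ with $4d\le k_l<8d$. Since $\Sigma_l\subset S_0$, (F4) gives $|P|\le2$ on $[-1,1]^2\times[-\rho_l,\rho_l]$. Our point has $|y|\le2\rho_i\le\rho_l/2$. By (F3), and since $d\le L$,
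$$|\partial_yP|\le4d/\rho_l=4dk_l^m/L\le Cd^m.$$
This proves (3).

*The function.* Put
$$U=\log\frac{|y|}{3\rho_0}+\sum_{i=1}^\nu\frac{2m}{\sqrt{k_iL}}\log|T_{k_i}(\xi_i)|.$$
Every term of the sum is nonpositive on $S_0$. On $W_{i,b}$, and on $\Sigma_\nu$ for $i=\nu$, the first term is at most $m\log(L/k_i)$. This bound is $0$ if $i=0$. If $i\ge1$, the $i$-th term of the sum is at most $-2m\log2\cdot\sqrt{L/k_i}$ there. So $U\le0$ on $S_0$.

By (4), $U\le(1+8m)\log^+|z|+C\log L$. At $p_0=(1,1,3e\rho_0)$ we have $U=1$, and $(1,1,0)\in\Sigma_0$. Take $u_0=U/(9m)$. This completes the proof of Proposition 4. ∎

## 4. Attaching small sets to a fixed set

Put
$$\varepsilon=\min\{1,(m-1)/2\},\qquad s_j=2^{-j},\qquad R_j=s_j^{1+\varepsilon}.$$
Let $m_0=1+\varepsilon$ in case (a), and $m_0=2$ in cases (b) and (c). Then $1+\varepsilon\le m_0\le m$.

**Proposition 6.** *There are a compact set $H\subset X$ and points $a_j\in X$ $(j\ge j_0)$ converging to a point of $H$, with the following property. Let $E_j\subset U_j:=X\cap B(a_j,R_j)$ be arbitrary compact sets, possibly empty. Then $K=H\cup\bigcup_jE_j$ is compact, and:*

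(i) *If $P\in\mathcal P_n$ and $\|P\|_K\le1$, then $|\nabla P|\le Cn^{m_0}$ on $H$, and*
$$|\nabla P|\le Cn^{m_0}+3M_d(E_j)\ \text{ on }E_j,\qquad\text{where }d=\lfloor Cns_j/j\rfloor.$$

(ii) *If $u\in\mathcal L$, $u\le0$ on $E_j$, and $u\le A$ on $K$ with $A\ge1$, then*
$$V_K\ge\frac{s_j}{12A}\,u-R_j\quad\text{on }U_j.$$

*Proof.* We first construct $H$ and $a_j$ with three properties. The index $j_0$ is taken as large as needed.

**(H1)** $M_n(H)\le Cn^{m_0}$ and $\operatorname{dist}(a_j,H)\le s_j$.

**(H2)** Let $P\in\mathcal P_n$ with $\|P\|_H\le1$, and let $P(a_j+v)=\sum_kP_k(v)$ be its homogeneous expansion. Then $|P_k(v)|\le e^{C_0ns_j}(C_0|v|/s_j)^k$ for all complex $v$.

**(H3)** There are $h_j\in\mathcal L$ such that $h_j\le0$ on $H\cup\bigcup_{l\ne j}U_l$, $h_j(a_j)\ge s_j/6$, and $|h_j-h_j(a_j)|\le R_j$ on $U_j$.

*The complex case.* Let $H$ be the closed unit bidisc and $a_j=((1+s_j)e^{i/j},0)$. Then (H1) follows from (F3). We have $|P|\le(1+2s_j)^n$ on $B(a_j,s_j)$, so Cauchy's estimates give (H2).

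Put $h_j(z)=\log(|z_1+e^{i/j}|/2)$. Clearly $h_j\le0$ on $H$. If $l\ne j$, then $|1/l-1/j|\ge1/(l(l+1))$. So on $U_l$,
$$\tfrac12|z_1+e^{i/j}|\le\cos\frac1{2l(l+1)}+2^{-l}\le1.$$
Finally, $h_j(a_j)=\log(1+s_j/2)$, and $h_j$ is $1$-Lipschitz on $U_j$. This gives (H3).

*The real cases, $X=\mathbb R^N$ with $N=2,3$.* For $j\ge j_0$ the intervals $I_j=(1/j-s_j,1/j+s_j)$ are pairwise disjoint subsets of $(0,1)$. Put
$$H=[-2,2]^N\setminus\bigcup_{j\ge j_0}I_j^N,\qquad a_j=(1/j,\dots,1/j).$$
A line parallel to a coordinate axis meets at most one removed cube. So, in each coordinate direction, every point of $H$ lies on a segment in $H$ of length at least $1$. Now (F3) gives (H1).

Write $s=s_j$. For $\theta\in[0,1]^{N-1}$ and real $t$ with $s\le|t|\le1$, the point $a_j+t(1,-\theta)$ belongs to $H$. Indeed, its first coordinate is not in $I_j$. Its first two coordinates cannot both lie in $I_l$ with $l\ne j$, since they are not strictly on the same side of $1/j$.

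By (F2), the Green function of $\{t\in\mathbb R:s\le|t|\le1\}$ is $\frac12V_{[s^2,1]}(t^2)$. This is at most $Cs$ for complex $|t|\le s$. Cauchy's estimates give $|P_k(1,-\theta)|\le e^{Cns}s^{-k}$. If a polynomial of degree at most $k$ is bounded by $1$ on $[0,1]^{N-1}$, the sum of the moduli of its coefficients is at most $C^k$, by (F1) and Cauchy's estimates. This gives (H2).

Put $h_j(z)=\frac12V_{[s^2,27]}\big(\sum_{r=1}^N(z_r-1/j)^2\big)\in\mathcal L$. It vanishes on $[-2,2]^N\setminus I_j^N$, which contains $H$ and every $U_l$ with $l\ne j$. On $U_j$,
$$h_j(z)=\operatorname{arsinh}\sqrt{\frac{s^2-|z-a_j|^2}{27-s^2}}.$$
This gives (H3).

Compactness of $K$ is clear, since the $U_j$ shrink to a point of $H$.

*Proof of (i).* The bound on $H$ is (H1). For the bound on $E_j$, write $s=s_j$ and $R=R_j$. We may assume that $2C_0s^\varepsilon\le s^{\varepsilon/2}\le\frac12$. There are three ranges of $n$.

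Suppose $n^{m_0}s\le1$. Since $E_j\subset H(2s)$, we can apply (H1) and (F6) to the partial derivatives of $P$. This gives $|\nabla P|\le Cn^{m_0}$ on $E_j$.

Suppose $ns\le1<n^{m_0}s$. By (H2), $|P|\le2e^{C_0}$ on $B(a_j,s/(2C_0))$. Since $R\le s/(4C_0)$, Cauchy's estimate gives $|\nabla P|\le C/s\le Cn^{m_0}$ on $E_j$.

Suppose $ns>1$. Put $d=\lfloor2C_0ns/(\varepsilon j\log2)\rfloor$, and let $T$ be the Taylor polynomial of $P$ of order $d$ at $a_j$. By (H2), on $B(a_j,2R)$,
$$|P-T|\le e^{C_0ns}\sum_{k>d}(2C_0s^\varepsilon)^k\le2e^{C_0ns}\,2^{-\varepsilon j(d+1)/2}\le2.$$
So on $E_j$ we have $|T|\le3$ and $|\nabla(P-T)|\le2/R\le2n^{1+\varepsilon}$. Since $|\nabla T|\le3M_d(E_j)$ there, (i) follows.

*Proof of (ii).* Put
$$v=h_j-h_j(a_j)-R_j+\frac{s_j}{6A}\,u.$$
By (H3), $v\le0$ on $E_j$. On the rest of $K$, $v\le-s_j/6+s_j/6=0$. Since $v/2\in\mathcal L$, (F1) gives $V_K\ge v/2$. On $U_j$ we have $v\ge s_ju/(6A)-2R_j$, which proves (ii). ∎

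## 5. Proofs of Theorems 1 and 2(b)

For large $j$, choose a power of two $L_j$ with $\Phi(L_j)\asymp j$ such that the radius in Proposition 4(2) is at most $2^{\varepsilon j}$. Thus $L_j\asymp j$ in cases (a) and (b), and $L_j\asymp j/\log j$ in case (c). Let $S_j,p_j,u_j$ be the corresponding models.

Given numbers $1\le t_j\le j^m$, put
$$\lambda_j=t_j(s_j/j)^m,\qquad E_j=a_j+\lambda_jS_j,\qquad q_j=a_j+\lambda_jp_j.$$
Since $\lambda_j2^{\varepsilon j}\le s_j^{m-\varepsilon}\le R_j$, both $E_j$ and $q_j$ lie in $U_j$. Let $K=H\cup\bigcup_jE_j$, the union being over all large $j$.

We have $M_d(E_j)=M_d(S_j)/\lambda_j\le Cd^m/\lambda_j$. By Proposition 6(i),
$$\|\nabla P\|_{E_j}\le C\big(n^{m_0}+n^m/t_j\big)\|P\|_K\qquad(P\in\mathcal P_n).\tag{6}$$

The function $u_j((z-a_j)/\lambda_j)$ belongs to $\mathcal L$. It is nonpositive on $E_j$, at most $Cj$ on $K$, and at least $c$ at $q_j$. Since $R_j=o(s_j/j)$, Proposition 6(ii) gives $V_K(q_j)\ge cs_j/j$ for large $j$. Hence
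$$\omega_K(\delta_j)\ge c\,\frac{s_j}j,\qquad\text{where }\delta_j=C\,t_j\Big(\frac{s_j}j\Big)^mL_j^{1-m}.\tag{7}$$

**Proof of Theorem 1.** Take $t_j=1$. By (6) and (H1), $K$ satisfies $(A_m)$. By (7),
$$\omega_K(\delta_j)\ge c\,\delta_j^{1/m}L_j^{1-1/m}.$$
We have $\delta_j\to0$, $\delta_{j-1}\asymp\delta_j$ and $\log(1/\delta_j)\asymp j$. Given a small $\delta$, take the least $j$ with $\delta_j\le\delta$. Then $\delta\asymp\delta_j$ and $\omega_K(\delta)\ge\omega_K(\delta_j)$. This gives the lower bounds in all three cases.

In higher dimensions, take the product of $K$ with closed unit discs in case (a), or with copies of $[-1,1]$ in case (b). This preserves $(A_m)$ by (F3), and it does not decrease $\omega_K$. The upper bounds in (a) and (b) are (2). ∎

**Proof of Theorem 2(b).** We may assume that $\kappa\ge1$ is nondecreasing. Work in case (a). Fix an integer $\beta\ge(m+1)/\varepsilon$ and take
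$$t_j=\kappa(2^{\beta j})^{m-1}=o(j^{m-1}).$$
Then $\delta_j^{1/m}=o(s_j/j)$, so by (7) property $(H_m)$ fails.

We claim that $M_n(K)=O(n^m\kappa(n)^{1-m})$. Terms of size $n^{m_0}$ are harmless, since $m_0=1+\varepsilon<m$. This takes care of $H$. On $E_j$ with $n\le2^{\beta j}$, the claim follows from (6). For large $j$, the set $E_j$ is a union of bidiscs with radii at least $\lambda_jL_j^{1-m}\ge s_j^{m+1}$. So for $n>2^{\beta j}$, (F3) gives $M_n(E_j)\le2ns_j^{-m-1}\le2n^{1+\varepsilon}$. This proves the claim.

Iterating the claim $|\alpha|$ times gives (1) for $|\alpha|\le\kappa(n)$, because then $|\alpha|!\le\kappa(n)^{|\alpha|}$. For $N>2$, take the product with discs. ∎

**Remark (connected examples).** Let $K\subset\mathbb C^2$ be as in Theorem 1(a). The balanced, hence star-shaped, set $\widetilde K=\{(tz,t):z\in K,\ |t|\le1\}\subset\mathbb C^3$ has the same properties. Indeed, $|\nabla P|$ attains its maximum over $\widetilde K$ where $|t|=1$. Differentiating $P(tz,t)$ there in $z$ and in $t$ gives $M_n(\widetilde K)\le C(M_n(K)+n)$. Homogenizing polynomials gives $V_{\widetilde K}(z,1)\ge V_K(z)$.

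## 6. Proofs of Theorems 2(a) and 3

Constants may now depend on $K$ and on the constants in the hypotheses. Call $u=\frac1d\log^+|P|$ a *test function* if $P\in\mathcal P_d$ and $\|P\|_K\le1$, and put $\omega_u(\delta)=\max_{K(\delta)}u$. Then $\omega_u(\delta)\to0$ as $\delta\to0$, and $\omega_K=\sup_u\omega_u$.

Let $\Theta_n(\delta)$ be the least number such that $\|P\|_{K(\delta)}\le e^{\Theta_n(\delta)}\|P\|_K$ for all $P\in\mathcal P_n$. The following lemma is a variant of the comparison of two neighbourhoods in [4].

**Lemma 7.** *For every test function $u$, all $n\ge4N$ and all $0<r\le\delta\le1$,*
$$\omega_u(\delta)-\omega_u(r)\le\frac2n\Big(\Theta_n(\delta)+C\log\frac2r\Big),$$
*where $C$ depends only on $N$ and $\operatorname{diam}K$.*

*Proof.* We use the Ohsawa–Takegoshi theorem [7], applied successively along a flag of coordinate subspaces. It gives, for every continuous plurisubharmonic $\varphi$ on $\mathbb C^N$, an entire function $f$ with
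$$f(0)=e^{\varphi(0)},\qquad\int_{\mathbb C^N}|f|^2e^{-2\varphi}(1+|z|^2)^{-2N}\le C_N.$$
Translate, rescale and use the mean value inequality. For any point $a$ we obtain an entire $f$ with
$$f(a)=e^{\varphi(a)},\qquad|f(z)|\le C_N'\Big(1+\frac{|z-a|}r\Big)^{2N}\exp\Big(\max_{B(z,r)}\varphi\Big).$$

Take $\varphi=nu/2$, and take $a\in K(\delta)$ with $u(a)=\omega_u(\delta)$. By Liouville's theorem, $f$ is a polynomial of degree at most $n/2+2N\le n$. Therefore
$$\tfrac n2\,\omega_u(\delta)=\log|f(a)|\le\Theta_n(\delta)+\log\|f\|_K\le\Theta_n(\delta)+\tfrac n2\,\omega_u(r)+C\log\tfrac2r.\qquad∎$$

**Proof of Theorem 2(a).** For large $n$ put $\kappa=\lfloor c\log n\rfloor\ge1$ and $Y=\sqrt N\,An^m\kappa^{1-m}$. Let $v$ be a unit vector, and regard $\partial_v$ as an operator on $(\mathcal P_n,\|\cdot\|_K)$. Since $\kappa^k/k!\le e^\kappa$, the hypothesis gives
$$\|\partial_v^k\|\le e^{(m-1)\kappa}Y^k\qquad(k\le\kappa).$$
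Splitting an arbitrary $k$ into at most $k/\kappa+1$ parts of size at most $\kappa$, we get $\|\partial_v^k\|\le e^{(m-1)\kappa}(e^{m-1}Y)^k$ for all $k$. By Taylor's formula,
$$\Theta_n(\delta)\le(m-1)\kappa+e^{m-1}Y\delta.$$

For small $\delta$ take $n=\lceil\delta^{-1/m}\log\frac1\delta\rceil$. Both $\kappa$ and $Y\delta$ are then of order $\log\frac1\delta$. Lemma 7 gives
$$\omega_u(\delta)-\omega_u(\delta/2)\le C\delta^{1/m},$$
with $C$ independent of $u$. Summing over $\delta,\delta/2,\delta/4,\dots$ and taking the supremum over $u$ gives $(H_m)$. Property $(V_m)$ follows by [1]. ∎

**Proof of Theorem 3(a).** Put $\delta_k=1/(2^k+M_{2^k}(K))$. This sequence decreases to $0$, and $\Theta_{2^k}(\delta_k)\le1$ by (F6). Apply Lemma 7 with $n=2^k$, $\delta=\delta_k$ and $r=\delta_{k+1}$, and sum over $k\ge l$. For large $l$ we get
$$\omega_K(\delta_l)\le C\sum_{k\ge l}2^{-k}\log\frac2{\delta_{k+1}}.$$
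The series converges by the hypothesis, since $M_n(K)$ is nondecreasing. So $\omega_K(\delta)\to0$. Thus $V_K$ is continuous at every point of $K$, which is equivalent to $L$-regularity [6]. ∎

**Proof of Theorem 3(b).** For $i\ge1$ put
$$b_i=\frac{\mu_{2^i}}{32\,\mu_{2^{i-1}}}\ge8,\qquad f_i(z)=b_i(z^2-1).$$
Let $D=\{|z|\le2\}\subset\mathbb C$. Then $f_i^{-1}(D)\subset\{\frac12\le|z|\le2\}$. So the sets
$$J_i=\bigcap_{k>i}(f_k\circ\dots\circ f_{i+1})^{-1}(D)\qquad(i\ge0)$$
are nonempty and compact, lie in this annulus, and satisfy $J_{i-1}=f_i^{-1}(J_i)=-J_{i-1}$.

Let $\deg P<2^{k+1}$ and $\|P\|_{J_{i-1}}\le1$. Splitting $P$ into its even and odd parts gives
$$P(z)=Q_0(f_i(z))+zQ_1(f_i(z)),$$
where $\deg Q_0,\deg Q_1<2^k$, $\|Q_0\|_{J_i}\le1$ and $\|Q_1\|_{J_i}\le2$. Differentiating, we obtain
$$M_{2^{k+1}-1}(J_{i-1})\le2+20\,b_i\,M_{2^k-1}(J_i).$$
Since $M_0=0$, induction gives
$$M_{2^{k+1}-1}(J_0)\le2\prod_{i=1}^k(32b_i)=2\mu_{2^k}/\mu_1.$$
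Hence $M_n(J_0)\le2\mu_n/\mu_1$ for all $n\ge1$.

The polynomial $f_k\circ\dots\circ f_1$ has degree $2^k$ and leading coefficient $\prod_{i\le k}b_i^{2^{k-i}}$, and it is bounded by $2$ on $J_0$. So
$$\log\operatorname{cap}J_0\le2^{-k}\log2-\sum_{i\le k}2^{-i}\log b_i.$$
By the hypothesis,
$$2\sum_{i\ge1}2^{-i}\log(32b_i)=\sum_{k\ge1}2^{-k}\log(\mu_{2^k}/\mu_1)=\infty.$$
Therefore $J_0$ is polar. The set $K=J_0^N$ is pluripolar, and $M_n(K)\le\sqrt N\,M_n(J_0)=O(\mu_n)$. ∎
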